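# Time-optimal transfer of arbitrary $n$-qubit states via a uniform spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum state transfer (QST) of $n$ adjacent qubits along an $XX$ chain of $N$ spins with equal couplings, when the only resource is a set of static local magnetic fields. For every $n$ and $\varepsilon$, and for all sufficiently large $N$, we construct $O(n\log(n/\varepsilon))$ fields near the ends that transfer every input state with fidelity at least $1-\varepsilon$ in a time $N/v_n+o(N)$. Here $v_n=2\sin[\pi/(n+1)]$ in units of the coupling. We prove that, as $\varepsilon\to0$, no choice of fields near the ends achieves a larger velocity. For two and three qubits the velocities $\sqrt3$ and $\sqrt2$ cannot be exceeded even with arbitrary static fields on every site.

## I. Introduction

A quantum computer built from several registers must be able to move unknown states between them. Over short distances, the free evolution of a spin chain can do this [1].

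For a single qubit (1-QST), many schemes are known. Engineering all the couplings gives perfect transfer [2], and modifying a few couplings at the ends gives ballistic transfer of high quality [3]. If the couplings are equal and only local fields are available, perfect end-to-end transfer is impossible for $N\ge4$ [4]. Approximate transfer can still be obtained with strong fields on two barrier qubits [5], or with numerically optimized field profiles [6]. Lippner and Shi [7] recently proved that two barriers transfer one qubit with error $\varepsilon$ in a time $O(N/\varepsilon)$.

Less is known for $n>1$ qubits ($n$-QST). Lorenzo *et al.* [8] extended the barrier scheme to two qubits, using perturbation theory and numerics. Their fidelity is improved by raising the barriers, which lengthens the transfer, and the dynamics depends on $N$ modulo 3. They left open whether barriers can transfer an arbitrary number of qubits. Later work reached three and four qubits, for suitable lengths, by weakening two couplings [9]. The chain without fields transfers many qubits only for special lengths [10], and multi-user schemes couple each qubit separately to the channel [11].

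Here we answer the question of Ref. [8], allowing several barriers at each end, and we determine the optimal transfer time:

$$
T\simeq \frac{N}{v_n},\qquad v_n=2\sin\frac{\pi}{n+1}. \tag{1}
$$

A uniformly coupled register has $n$ modes, which travel at different speeds, and $v_n$ is the speed of the slowest. Our protocol delays the faster modes so that all of them arrive together. The coefficient of $N$ is independent of the required accuracy, and there is no arithmetic condition on $N$.

We borrow several ideas. Time-symmetric wave packets, and their passive generation by coupled resonators, come from Ref. [12]. Cavity filters and Bessel delay networks are classical in electrical engineering [13]. The Herglotz function in Lemma 3 is the one used by Deift and Simon [14] to bound the density of states at a single energy.

Section II contains fidelity bounds for general static fields, including the speed limit. Section III constructs a protocol that attains this limit, and Sec. IV discusses what remains open.

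## II. Fidelity bounds for $XX$ chains in static fields

We consider the Hamiltonians

$$
H=\sum_{y=1}^{N-1}\left(\sigma_y^+\sigma_{y+1}^-+\sigma_y^-\sigma_{y+1}^+\right)+\sum_{y=1}^N V_y\,\sigma_y^+\sigma_y^- . \tag{2}
$$

These are the units of the fermionic Hamiltonian of Ref. [8], up to an overall sign that only conjugates the amplitudes. The senders are $\mathcal S=\{1,\dots,n\}$ and the receivers are $\mathcal R=\{N-n+1,\dots,N\}$. All spins outside $\mathcal S$ start in $|0\rangle$, and qubit $y$ is to be delivered to site $N-n+y$. Our figure of merit is the worst-case fidelity

$$
F_{\min}(T)=\min_\psi\langle\psi|\rho_{\mathcal R}(T)|\psi\rangle ,
$$

where $\psi$ ranges over all pure $n$-qubit inputs.

### A. Reduction to one excitation

Let $H_1$ be the one-excitation Hamiltonian, and let $\Pi_{\mathcal S},\Pi_{\mathcal R}$ project on the sender and receiver sites. Let $f$ be the restriction of $e^{-iH_1T}$ to the sender sites, and let $f_0|y\rangle=|N-n+y\rangle$.

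By the Jordan–Wigner transformation [15], an input with $k$ excitations evolves under the antisymmetric power $\wedge^kf$. Since $f_0$ preserves the order of the sites, $\wedge^kf_0$ is the ideal transfer, with no signs. Telescoping gives $\|\wedge^kf-\wedge^kf_0\|\le k\|f-f_0\|$. The final state is therefore within a distance $n\|f-f_0\|$ of the ideal one, and

$$
F_{\min}\ge1-n^2\|f-f_0\|^2. \tag{3}
$$

Conversely, $F_{\min}\ge1-\varepsilon$ implies

$$
\|\Pi_{\mathcal R}e^{-iH_1T}\chi\|^2\ge1-\varepsilon \tag{4}
$$

for every normalized one-excitation state $\chi$ of $\mathcal S$.

We write the eigenvalue equation of $H_1$ in terms of transfer matrices:

$$
\begin{pmatrix}\psi(y+1)\\ \psi(y)\end{pmatrix}=A(E-V_y)\begin{pmatrix}\psi(y)\\ \psi(y-1)\end{pmatrix},\qquad A(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}. \tag{5}
$$

The isolated register without fields has, for $j=1,\dots,n$, the energies and modes

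$$
E_j=2\cos k_j,\qquad \phi_j(y)=\sqrt{\tfrac{2}{n+1}}\,\sin k_jy,\qquad k_j=\frac{j\pi}{n+1}. \tag{6}
$$

### B. Speed limit for $n$-QST

**Theorem 1.** Let $n\ge2$ and $0<\varepsilon<1$. Consider a sequence of chains with $N\to\infty$ and $F_{\min}(T_N)\ge1-\varepsilon$. Suppose that either

(a) the fields vanish except on the first and last $o(N)$ sites, or

(b) $n\in\{2,3\}$ and the fields are arbitrary.

Then

$$
\liminf_{N\to\infty}\frac{T_N}{N}\ge\frac{1}{2\sqrt{1-(1-\varepsilon)\cos^2\frac{\pi}{n+1}}}. \tag{7}
$$

The fields may depend on $N$, have any strength, and break mirror symmetry. The proof shows that the register occupies a wide range of energies, whereas fast propagation is confined to a narrow one.

**Lemma 1.** Let $\Pi_I$ be the spectral projector of $H_1$ on an interval $I$. If $\|\Pi_I\chi\|^2\ge1-\varepsilon$ for all normalized one-excitation states $\chi$ of $\mathcal S$, then $|I|\ge4\sqrt{1-\varepsilon}\,\cos\frac{\pi}{n+1}$.

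*Proof.* Apply the Gram–Schmidt procedure to $\xi_y=\Pi_I|y\rangle$, $y=1,\dots,n$, and call the resulting orthonormal vectors $e_y$. The distance $d_y$ of $\xi_y$ from the span of its predecessors lies in $[\sqrt{1-\varepsilon},1]$.

For $y<n$ we have $H_1\xi_y=\xi_{y+1}+V_y\xi_y+\xi_{y-1}$, with $\xi_0=0$. Hence the matrix $\langle e_{y'}|H_1|e_y\rangle$ is tridiagonal, with off-diagonal entries $d_{y+1}/d_y\ge\sqrt{1-\varepsilon}$.

The two unit vectors $\sum_y(\pm1)^y\phi_1(y)e_y$ have mean energies in $I$. These energies differ by

$$
4\sum_{y<n}\phi_1(y)\phi_1(y+1)\frac{d_{y+1}}{d_y}\ge4\sqrt{1-\varepsilon}\,\cos k_1 .\qquad\square
$$

Next, fix a block of sites $a+1,\dots,b$ between $\mathcal S$ and $\mathcal R$, of length $\ell=b-a\ge3$. Let $e^{\ell\gamma(z)}\ge1$ be the spectral radius of its transfer matrix at the complex energy $z$. Write $G(z)=(z-H_1)^{-1}$.

**Lemma 2.** For $z=E+i\eta$ with $0<\eta\le1$,

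$$
\|\Pi_{\mathcal R}G(z)\Pi_{\mathcal S}\|\le\frac{(3/\eta)^4\,w(E)}{4\sinh^2[\ell\gamma(z)/2]},\qquad\text{where}\quad\int w(E)\,dE\le\frac\pi\eta. \tag{8}
$$

*Proof.* Let $H_<$ and $H_>$ be the restrictions of $H_1$ to the sites on the left and on the right of the block, with resolvents $G_<$ and $G_>$. Two applications of the resolvent identity give

$$
\Pi_{\mathcal R}G\Pi_{\mathcal S}=\Pi_{\mathcal R}G_>|b+1\rangle\,\langle b|G|a+1\rangle\,\langle a|G_<\Pi_{\mathcal S}.
$$

Set $w=\|G_>|b+1\rangle\|\,\|\langle a|G_<\|$. The square of each factor integrates to $\pi/\eta$, so the bound on $\int w$ follows from the Cauchy–Schwarz inequality.

Let $H_\circ$ describe the block closed into a ring, and put $H'=H_<\oplus H_\circ\oplus H_>$. Cramer's rule gives

$$
|\langle b|G|a+1\rangle|=\left|\frac{\det(z-H_<)\det(z-H_>)}{\det(z-H_1)}\right|=\frac{|\det[1+(H_1-H')G]|}{|\det(z-H_\circ)|}.
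$$

The matrix $H_1-H'$ has rank at most 4 and norm at most 2, so the numerator is at most $(1+2/\eta)^4$. The determinant in the denominator equals the trace of the block's transfer matrix minus 2 [16]. Its modulus is therefore at least $4\sinh^2(\ell\gamma/2)$. $\square$

For a block without fields we denote $\gamma$ by $\gamma_0$. The set $\{z:\gamma_0(z)\le g\}$ is the filled ellipse with semi-axes $2\cosh g$ and $2\sinh g$. In particular, for fixed $|E|<2$,

$$
\gamma_0(E+i\eta)=\frac{\eta\,[1+o(1)]}{\sqrt{4-E^2}}\qquad(\eta\to0). \tag{9}
$$

**Lemma 3.** Let $0<E_*<2$, $\eta>0$ and $\gamma_*=\gamma_0(E_*+i\eta)$. Suppose that the block has no fields, or that $E_*\le\sqrt2$. Then the set $\mathcal F=\{E\in\mathbb R:\gamma(E+i\eta)\le\gamma_*\}$ has diameter at most $2E_*$.

*Proof.* Without fields, $\mathcal F=[-E_*,E_*]$. Now let $E_*\le\sqrt2$, and suppose that $\mathcal F$ contains two points at a distance $2E>2E_*$. After adding a constant to the fields, we may take these points to be $\pm E$.

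The Thouless formula [16] reads $\gamma(z)=\int\ln|z-t|\,d\mathcal N(t)$. Here $\mathcal N$ is the density of states of the periodically repeated block, a probability measure with compact support. Let $\mathcal N_s$ be its even part. For $\operatorname{Im}z>0$, define

$$
\omega(z)=\int\ln(z-t)\,d\mathcal N_s(t),\qquad\Phi(z)=2\cosh\omega(z).
$$

We have $\operatorname{Re}\omega=[\gamma(z)+\gamma(-\bar z)]/2\ge0$ and $0<\operatorname{Im}\omega<\pi$, so $\operatorname{Im}\Phi\ge0$. Moreover, $\Phi(z)=z+O(1/z)$ at infinity and $\Phi(-\bar z)=-\overline{\Phi(z)}$. The Herglotz representation therefore takes the form

$$
\Phi(z)=z+\int\frac{d\nu(t)}{t-z},
$$

with $\nu$ finite, positive and even.

At $z=E+i\eta$, put $s=\int|t-z|^{-2}d\nu\ge0$. Evenness gives $\int t\,|t-z|^{-2}d\nu\ge0$, and hence

$$
\operatorname{Im}\Phi=\eta(1+s),\qquad\operatorname{Re}\Phi\ge E(1-s). \tag{10}
$$

By assumption $\operatorname{Re}\omega\le\gamma_*$ at this point. Thus $\Phi$ lies in the filled ellipse whose boundary passes through $E_*+i\eta$. With $c=E_*^2/(4\cosh^2\gamma_*)\in(0,\tfrac12)$, this means

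$$
c\,(\operatorname{Re}\Phi/E_*)^2+(1-c)(1+s)^2\le1 .
$$

This inequality forces $s<1$. By Eq. (10), its left side is then strictly larger than

$$
c(1-s)^2+(1-c)(1+s)^2=1+s^2+2s(1-2c)\ge1,
$$

which is a contradiction. $\square$

*Proof of Theorem 1.* Put $E_0=2\sqrt{1-\varepsilon}\cos\frac{\pi}{n+1}$. Suppose that $T=T_N\le\tau N$ along a subsequence, with $\tau<(4-E_0^2)^{-1/2}$. Choose $E_*>0$ and $\delta>0$ such that

$$
E_*+2\delta<E_0,\qquad\tau<(4-E_*^2)^{-1/2}.
$$

In case (a), take as the block the middle part of the chain, where the fields vanish. In case (b), take all the sites between $\mathcal S$ and $\mathcal R$, and note that $E_*<\sqrt2$. In both cases $\ell/N\to1$.

Set $\eta=N^{-1/2}$. By Lemma 3, $\mathcal F\subset[E_c-E_*,E_c+E_*]$ for some $E_c$, which may depend on $N$. Let $\kappa$ be the indicator function of $\{|E-E_c|>E_*+\delta\}$, convolved with a normalized Gaussian of standard deviation $N^{-1/3}$. The function $\kappa$ is entire, and $|\kappa(z)|\le2\kappa(\operatorname{Re}z)\le2$ for $|\operatorname{Im}z|\le\eta$. With $\epsilon_N=2e^{-\delta^2N^{2/3}/2}$, it satisfies

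$$
\kappa(E)\le\epsilon_N\ \text{ for }|E-E_c|\le E_*,\qquad 1-\kappa(E)\le\epsilon_N\ \text{ for }|E-E_c|\ge E_*+2\delta .
$$

We apply Cauchy's formula on the lines $\operatorname{Im}z=\pm\eta$. Since $H_1$ is real, the resolvent block has the same norm on both lines, and so

$$
\|\Pi_{\mathcal R}\,\kappa(H_1)e^{-iH_1T}\,\Pi_{\mathcal S}\|\le\frac{2e^{\eta T}}{\pi}\int\kappa(E)\,\|\Pi_{\mathcal R}G(E+i\eta)\Pi_{\mathcal S}\|\,dE . \tag{11}
$$

The region $|E-E_c|\le E_*$ contributes $O(\epsilon_Ne^{\tau\sqrt N}/\eta)$, which tends to zero. Elsewhere $\gamma>\gamma_*$, and by Lemma 2 the contribution is $O(\eta^{-5}e^{\tau\sqrt N-\ell\gamma_*})$. This also tends to zero, by Eq. (9) and the choice of $E_*$.

Let $I=\{|E-E_c|\le E_*+2\delta\}$. Equations (4) and (11) give, uniformly in $\chi$,

$$
\sqrt{1-\varepsilon}\le\|[1-\kappa(H_1)]\chi\|+o(1)\le\|\Pi_I\chi\|+o(1).
$$

Lemma 1 now yields $E_*+2\delta\ge E_0-o(1)$, contrary to our choice. $\square$

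The limit $\varepsilon\to0$ of Eq. (7) is $1/v_n$. The same limit holds for the average fidelity $\bar F$ used in Ref. [8]. Indeed, with $d=2^n$, the entanglement fidelity $F_e$ obeys $\bar F=(dF_e+1)/(d+1)$ and is at most the mean fidelity over any orthonormal basis [17]. It follows that $1-F_{\min}\le(d+1)(1-\bar F)$.

## III. The model and the protocol

We now show that the velocity $v_n$ can be reached.

**Theorem 2.** Let $n\ge1$, $0<\varepsilon<1/2$ and $\tau>1/v_n$. For every $N\ge N_0(n,\varepsilon,\tau)$ there are mirror-symmetric static fields, with $|V_y|\le\sqrt N$, such that

$$
F_{\min}(\tau N)\ge1-\varepsilon .
$$

At most $Cn\log(n/\varepsilon)$ of the fields are nonzero, and they lie within $Cn^2\log(n/\varepsilon)$ sites of the ends. Here $C$ is an absolute constant.

These counts do not depend on $\tau$. We may therefore let $\tau$ decrease to $1/v_n$ slowly enough as $N$ grows, which gives the time $N/v_n+o(N)$.

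Each end of the chain will carry a *terminal*, made of resonators bounded by barriers and joined by blocks of moderate fields. We use the matrices

$$
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad D(d)=\begin{pmatrix}d&0\\0&1/d\end{pmatrix},
$$

which satisfy $A(a+t)=U(t)A(a)=A(a)L(-t)$ and $D(d)A(a)D(d)=A(d^2a)$.

With $Q_l(2\cos k)=\sin[(l+1)k]/\sin k$, a stretch of $l$ sites without fields has transfer matrix

$$
A(E)^l=\begin{pmatrix}Q_l&-Q_{l-1}\\Q_{l-1}&-Q_{l-2}\end{pmatrix}.
$$

At the register energies (6), we have $Q_n(E_j)=0$, $Q_{n-1}(E_j)=(-1)^{j+1}$ and

$$
A(E_j)^{n+1}=(-1)^j\mathbb 1,\qquad Q_n'(E_j)=(-1)^{j+1}q_j,\qquad q_j=\frac{n+1}{2\sin^2k_j}. \tag{12}
$$

Also, $\phi_j(y)=Q_{y-1}(E_j)/\sqrt{q_j}$.

### A. Independent control of the $n$ modes

A field acts on all the modes at once. Nevertheless, a finite block of fields can treat each mode independently.

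**Lemma 4.** For any $B_1,\dots,B_n\in SL(2,\mathbb R)$ there is a block whose transfer matrix at $E_j$ equals $B_j$ for every $j$. Its length depends only on $n$ and is $O(n^2)$, and it has $O(n)$ nonzero fields. If the $B_j$ range over a bounded set, the fields can be chosen bounded.

*Proof.* All identities below are meant at $E=E_1,\dots,E_n$. By Eq. (12),

$$
A(E)^{-1}=A(E)^{2n+1},\qquad U(t)=A(E+t)A(E)^{2n+1},\qquad L(t)=A(E)^{2n+1}A(E-t).
$$

Thus each of $A(E)^{\pm1}$, $U(t)$ and $L(t)$ is realized by at most $2n+2$ sites with at most one field. We call these blocks basic.

A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\mathbb R)$ with $c\ne0$ equals $U(\frac{a-1}c)L(c)U(\frac{d-1}c)$. In general, left multiplication by $L(\pm1)$ first makes the lower-left entry equal to $|a|+|c|$ in modulus. Every matrix is therefore a product of four shears, with parameters that are bounded on bounded sets. In particular, any $j$-independent matrix costs four basic blocks.

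Since $U(t)=A(E)L(-t)A(E)^{-1}$, it remains to realize $L(t_j)$ for arbitrary $t_j$ with $O(n)$ basic blocks. By splitting off a constant shear, we may assume that all $t_j\ge1$.

Choose probabilities $w_j\propto1/(q_j\sqrt{t_j})$. The orthonormal polynomials of $\sum_jw_j\delta_{E_j}$ obey

$$
b_l\pi_l=(E-a_l)\pi_{l-1}-b_{l-1}\pi_{l-2},\qquad l=1,\dots,n,
$$

where $\pi_0=1$, $b_0=0$, $b_n=1$ and $\pi_n(E_j)=0$. The product

$$
K=D(1/b_n)A(E-a_n)\cdots D(1/b_1)A(E-a_1)
$$

maps $(1,0)^T$ to $(0,\pi_{n-1}(E_j))^T$. Consequently,

$$
K\,U(-t)\,K^{-1}=L\big(t\,\pi_{n-1}(E_j)^2\big).
$$

The vector with entries $w_j\pi_{n-1}(E_j)$ annihilates all polynomials of degree at most $n-2$, so it is proportional to $1/Q_n'(E_j)$. Hence $\pi_{n-1}(E_j)^2\propto(w_jq_j)^{-2}\propto t_j$, and a suitable $t$ gives $L(t_j)$.

Both $K$ and $K^{-1}$ consist of $O(n)$ basic blocks in a fixed pattern. The numbers $a_l$, $b_l$ and $t$ depend continuously on the $t_j$, which gives the boundedness. $\square$

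### B. The delay line

Fix an integer $r\ge1$ and put $M=36r$. The Bessel polynomial

$$
p(s)=\sum_{k=0}^M\frac{M!\,(2M-k)!}{(2M)!\,k!\,(M-k)!}\,(2s)^k
$$

has all its zeros in $\operatorname{Re}s<0$ [13,18]. By the Routh–Hurwitz theorem [18], the Euclidean algorithm applied to its even and odd parts has quotients $\lambda_ls$ with $\lambda_l>0$. Equivalently, the polynomials defined by

$$
P_l=\lambda_lxP_{l-1}-P_{l-2},\qquad P_0=1,\quad P_{-1}=0,
$$

satisfy

$$
P_M(x)+iP_{M-1}(x)=\text{const}\times p(-ix). \tag{13}
$$

The constant is real because $M$ is even. The vector $(P_M,P_{M-1})^T$ is the first column of

$$
\Lambda(x)=A(\lambda_Mx)\cdots A(\lambda_1x).
$$

For real $x$, write $p(ix)=|p(ix)|e^{i\theta(x)}$ with $\theta(0)=0$. Let $\rho(x)=Z^{-1}|p(ix)|^{-2}$, normalized to be a probability density.

**Lemma 5.** For $|x|\le M/3$ we have $2|\theta(x)-x|\le2^{-r}$. Moreover,

$$
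(M/3)^{-2r}\int x^{2r}\rho(x)\,dx\le6\cdot2^{-r}.
$$

*Proof.* The function $p(ix)e^{-ix}$ is a constant multiple of $x^{M+1}h_M^{(2)}(x)$, where $h_M^{(2)}$ is the spherical Hankel function. The formulas for its modulus and Wronskian [19] give $|p(ix)|^2=\sum_{k=0}^Mc_kx^{2k}$, with $c_0=1$, and

$$
\frac{c_{k+1}}{c_k}=\frac{2(M-k)}{(2M-2k-1)(2M-k)(k+1)},\qquad\theta'(x)=1-\frac{c_Mx^{2M}}{|p(ix)|^2}.
$$

It follows that $(2M)^{-k}/k!\le c_k\le(2/M)^k/k!$. Using $|p(ix)|\ge1$ and $M!\ge(M/e)^M$, we obtain for $|x|\le M/3$

$$
2|\theta(x)-x|\le\frac{2c_M|x|^{2M+1}}{2M+1}\le\frac13\left(\frac{2e}9\right)^M\le2^{-r}.
$$

Next, $|p(ix)|^2\le e^{2x^2/M}$ gives $Z\ge\sqrt{\pi M/2}$. Keeping only two terms of $|p(ix)|^2$, we find

$$
\int x^{2r}\rho\,dx\le\frac1Z\int\frac{dx}{c_r+c_{r+1}x^2}=\frac{\pi}{Z\sqrt{c_rc_{r+1}}}\le2\sqrt{\pi(r+1)}\;r!\,(2M)^r .
$$

Division by $(M/3)^{2r}$ gives $2\sqrt{\pi(r+1)}\,(r!/r^r)\,2^{-r}$. This is less than $6\cdot2^{-r}$, because $r!/r^r\le1/r$. $\square$

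### C. The terminals

Set $h=\sqrt N$ and consider energies $z=E_j+\zeta/N$. The limits below are taken as $N\to\infty$, at fixed $n,r,\tau$, and are uniform for bounded complex $\zeta$.

The first resonator is the register itself. We leave sites $1,\dots,n-1$ without fields and set $V_n=1/h$ and $V_{n+1}=h$. The small field cancels the leading level shift caused by the barrier. Direct multiplication gives the transfer matrix

$$
X(z)=A(z-h)A(z-1/h)A(z)^{n-1}=-U(z)L(-1/h)D(h)A(z)^n .
$$

By Eq. (12), $D(h)A(z)^nD(h)\to(-1)^{j+1}A(q_j\zeta)$. Therefore

$$
X(z)D(h)\to(-1)^jU(E_j)A(q_j\zeta). \tag{14}
$$

Each further resonator is a cavity of $n$ sites without fields, between two barriers $h$ and $-h$. Its transfer matrix is

$$
Y(z)=A(z+h)A(z)^nA(z-h)=U(h)\,A(z)^{n+1}\,U(-h)\,A(z).
$$

The matrix $(-1)^jA(z)^{n+1}-\mathbb 1$ is $O(1/N)$, and its lower-left entry is $-q_j\zeta/N+O(N^{-2})$. Conjugation by $U(h)$ adds $-h^2$ times this entry to the upper-right corner. All other contributions are $O(1/h)$. Hence

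$$
Y(z)\to(-1)^jU(q_j\zeta)A(E_j)=(-1)^jU(E_j)A(q_j\zeta). \tag{15}
$$

The left terminal consists of the register and $M-1$ cavities, each of these $M$ resonators being followed by a block from Lemma 4. Its length $m$ depends only on $n$ and $M$. The right terminal is its mirror image, and all other fields vanish.

To specify the blocks, put $T=\tau N$ and $N'=N+1-2m$, and define

$$
\tau_j=\frac12\left(\tau-\frac1{2\sin k_j}\right),\qquad d_{lj}=\sqrt{\frac{\lambda_l\tau_j}{q_j}},\qquad\beta_j=\frac{j\pi-k_jN'-E_jT}2 . \tag{16}
$$

The condition $\tau>1/v_n$ is exactly what makes every $\tau_j$ positive. The quantity $\tau_jN$ will be the delay of mode $j$ in each terminal.

Define a real matrix $C_j$ by the real and imaginary parts of

$$
(1,\,-e^{-ik_j})\,C_j=\sqrt{\sin k_j}\;e^{i\beta_j}\,(1,\,i). \tag{17}
$$

It has determinant 1 and is bounded uniformly in $N$. We require the block after resonator $l$ to have, at $E_j$, the transfer matrix

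$$
(-1)^jD(d_{l+1,j})D(d_{lj})U(-E_j)\quad(l<M),\qquad(-1)^jC_jD(d_{Mj})U(-E_j)\quad(l=M).
$$

These blocks have bounded fields and fixed length, so replacing $E_j$ by $z$ changes their transfer matrices by $O(1/N)$. By Eqs. (14) and (15), the transfer matrix $\Theta(z)$ of the whole terminal satisfies

$$
\Theta(z)D(h)=C_j\,\Lambda(\tau_j\zeta)\,D(1/d_{1j})+o(1). \tag{18}
$$

Each mode thus sees the same delay line, on its own time scale.

### D. Ballistic $n$-QST

We first show that the mode $\phi_j$ is concentrated on the energy window

$$
I_j=\{E:\ \tau_jN|E-E_j|<M/3\}.
$$

We then show that every eigenstate in this window acquires almost the correct phase.

**Spectral weight.** Let $\mu$ be the spectral measure of $|1\rangle$, and let $g(z)=\langle1|G(z)|1\rangle$. Let $\nu_N$ be the image of $q_j\mu$ under the map $x=\tau_jN(E-E_j)$. At $\xi=\tau_j\zeta$, its Stieltjes transform is

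$$
g_N(\xi)=\int\frac{d\nu_N(x)}{\xi-x}=\frac{q_j\,g(z)}{\tau_jN}.
$$

The masses of the $\nu_N$ are bounded. Hence every subsequence has a further subsequence converging vaguely to some measure $\nu$. Along it, $g_N$ converges to the Stieltjes transform $g_\nu$ of $\nu$ for $\operatorname{Im}\xi>0$.

The vector $u=G(z)|1\rangle$, extended by $u(0)=1$, solves Eq. (5). The ratio $u(m+1)/u(m)$ is a diagonal resolvent element of the chain restricted to the sites beyond $m$, so its imaginary part is negative. Thus $\Theta(z)$, acting as a Möbius map, sends $g(z)$ into the lower half-plane.

The real matrix $C_j$ preserves this half-plane, and $g/(Nd_{1j}^2)=g_N/\lambda_1$. Taking the limit with Eq. (18), and inverting $\Lambda$, we obtain

$$
g_\nu(\xi)=\cfrac{\lambda_1}{\lambda_1\xi-\cfrac1{\lambda_2\xi-\cdots-\cfrac1{\lambda_M\xi-W(\xi)}}}, \tag{19}
$$

where $\operatorname{Im}W\le0$ or $W=\infty$.

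Let $g_\rho$ be the function obtained from Eq. (19) with $W=-i$. It is rational and behaves as $1/\xi$ at infinity. By Eq. (13), it has no poles in the closed upper half-plane. On the real axis, $\operatorname{Im}g_\rho=-\lambda_1|P_M+iP_{M-1}|^{-2}$. It is therefore the Stieltjes transform of $\rho$.

To compare the two functions, put $t=1/(\lambda_M\xi-W)$ and $t'=1/(\lambda_M\xi+i)$. Both are $O(1/|\xi|)$ on the positive imaginary axis. There,

$$
|g_\nu-g_\rho|=\frac{\lambda_1|t-t'|}{|P_{M-1}-tP_{M-2}|\,|P_{M-1}-t'P_{M-2}|}=O(|\xi|^{1-2M}).
$$

We now use the Hamburger–Nevanlinna theorem [20]. It states that a Stieltjes transform has an expansion $\sum_{k\le2r}s_k\xi^{-k-1}+o(|\xi|^{-2r-1})$ along this axis, with real $s_k$, if and only if its measure has the moments $s_0,\dots,s_{2r}$. Since $r<M-1$, the measure $\nu$ has mass 1 and the same moment of order $2r$ as $\rho$.

Lemma 5 and Markov's inequality give $\nu(|x|<M/3)\ge1-6\cdot2^{-r}$. This holds for every subsequential limit, and the interval is open. Consequently,

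$$
q_j\,\mu(I_j)\ge1-6\cdot2^{-r}-o(1).
$$

A normalized eigenvector $\Psi$ of energy $E$ satisfies $\Psi(y)=\Psi(1)Q_{y-1}(E)$ for $y\le n$. For $E\in I_j$ this gives $\langle\phi_j|\Psi\rangle=\Psi(1)[\sqrt{q_j}+O(1/N)]$. We conclude that

$$
\|\Pi_{I_j}\phi_j\|^2\ge1-6\cdot2^{-r}-o(1). \tag{20}
$$

**Phases.** Let $\Psi$ be a real eigenvector with energy $E=E_j+\zeta/N=2\cos k$ in $I_j$, and put $x=\tau_j\zeta$. The spectrum of $H_1$ is simple, so $\Psi$ has a definite parity $\sigma=\pm1$ under the reflection of the chain. Between the terminals,

$$
\Psi(m+s)=\operatorname{Im}(\alpha e^{iks})\quad(0\le s\le N'),\qquad\alpha\sin k=\Psi(m+1)-e^{-ik}\Psi(m).
$$

The symmetry $\Psi(m+N'-s)=\sigma\Psi(m+s)$ gives the exact relation

$$
\sigma=-\frac{\bar\alpha}{\alpha}\,e^{-ikN'}. \tag{21}
$$

The vector $(\Psi(m+1),\Psi(m))^T$ is a real multiple of the first column of $\Theta(E)D(h)$. By Eqs. (13), (17) and (18), $\alpha$ is then a real multiple of $e^{i\beta_j}p(-ix)+o(1)$. Since $|p(-ix)|\ge1$,

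$$
\bar\alpha/\alpha=e^{2i\theta(x)-2i\beta_j}+o(1).
$$

Also, $kN'=k_jN'-\zeta/(2\sin k_j)+o(1)$ and $ET=E_jT+\tau\zeta$. Inserting these expressions into Eq. (21) and using Eq. (16), we find, uniformly over the window,

$$
\sigma e^{-iET}=(-1)^{j+1}e^{2i[\theta(x)-x]}+o(1). \tag{22}
$$

**Fidelity.** Since $\phi_j(n+1-y)=(-1)^{j+1}\phi_j(y)$, the target $f_0\phi_j$ equals $(-1)^{j+1}$ times the mirror image of $\phi_j$. Expanding in eigenvectors therefore gives

$$
\|(f-f_0)\phi_j\|^2=\sum_\Psi|\langle\Psi|\phi_j\rangle|^2\,\big|\sigma e^{-iET}-(-1)^{j+1}\big|^2 .
$$

By Eq. (22) and Lemma 5, the energies in $I_j$ contribute at most $4^{-r}+o(1)$. By Eq. (20), the others contribute at most $24\cdot2^{-r}+o(1)$. For large $N$ the sum is at most $25\cdot2^{-r}$.

Finally, $\|f-f_0\|^2\le\sum_j\|(f-f_0)\phi_j\|^2$, so Eq. (3) yields

$$
F_{\min}(\tau N)\ge1-25\,n^3\,2^{-r}. \tag{23}
$$

Choose $r=\lceil\log_2(25n^3/\varepsilon)\rceil$. Each terminal then has $O(nM)=O(n\log(n/\varepsilon))$ nonzero fields on $O(n^2M)$ sites. The barriers have modulus $\sqrt N$, and the other fields stay bounded as $N\to\infty$. This proves Theorem 2. $\square$

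## IV. Conclusions

We have shown that static barrier fields near the ends of a uniformly coupled chain can transfer any number of qubits, without encoding, decoding or time-dependent control. The number of fields is independent of $N$ and logarithmic in the inverse error.

Theorems 1 and 2 together identify $v_n=2\sin[\pi/(n+1)]$ as the optimal velocity for long chains in the limit of small error. For the two-qubit problem of Ref. [8], the optimal time is $N/\sqrt3$ to leading order, and no static fields anywhere on the chain can shorten it. For large registers with fields near the ends, it is approximately $nN/2\pi$. For one qubit, the time $O(N/\varepsilon)$ of Ref. [7] becomes $N/2+o(N)$.

The protocol uses more fields than the two-barrier schemes, and we have not optimized the constants or estimated $N_0$. Its resonances have widths of order $1/N$, so the fields must be set accurately. We have not analyzed the effect of disorder.

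For $n\ge4$, the optimal velocity with fields on every site remains open. Lemma 3 does not extend to $E_*>\sqrt2$, because a staggered field can raise the group velocity at the energies $\pm E_*$ from $\sqrt{4-E_*^2}$ to $2/E_*$.

## References

[1] S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).

[2] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004); C. Albanese, M. Christandl, N. Datta, and A. Ekert, *ibid.* **93**, 230502 (2004).

[3] L. Banchi, T. J. G. Apollaro, A. Cuccoli, R. Vaia, and P. Verrucchi, arXiv:1105.6058; T. J. G. Apollaro *et al.*, Phys. Rev. A **85**, 052319 (2012).

[4] M. Kempton, G. Lippner, and S.-T. Yau, arXiv:1611.02093.

[5] S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina, arXiv:1301.1774.

[6] F. Bezaz, C. C. Nelmes, M. P. Estarellas, T. P. Spiller, and I. D'Amico, arXiv:2410.14053.

[7] G. Lippner and Y. Shi, arXiv:2601.20237.

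[8] S. Lorenzo, T. J. G. Apollaro, S. Paganelli, G. M. Palma, and F. Plastina, arXiv:1502.02458. See also T. J. G. Apollaro *et al.*, arXiv:1404.7837.

[9] W. J. Chetcuti, C. Sanavio, S. Lorenzo, and T. J. G. Apollaro, arXiv:1911.12211; T. J. G. Apollaro, S. Lorenzo, F. Plastina, M. Consiglio, and K. Życzkowski, arXiv:2205.01579.

[10] R. Sousa and Y. Omar, arXiv:1405.1296.

[11] R. Yousefjani and A. Bayat, arXiv:1912.03475.

[12] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997); Z. Tian, P. Zhang, and X.-W. Chen, arXiv:1908.03683.

[13] W. W. Mumford, Bell Syst. Tech. J. **27**, 684 (1948); W. E. Thomson, Proc. IEE **96**, Part III, 487 (1949); L. Storch, Proc. IRE **42**, 1666 (1954).

[14] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[15] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[16] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chaps. 5 and 7.

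[17] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A **60**, 1888 (1999); B. Schumacher, *ibid.* **54**, 2614 (1996).

[18] E. Grosswald, *Bessel Polynomials* (Springer, 1978); F. R. Gantmacher, *The Theory of Matrices*, Vol. II (Chelsea, 1959), Chap. XV.

[19] *NIST Digital Library of Mathematical Functions*, §§10.49 and 10.50.

[20] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965), Theorem 3.2.1.
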